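\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Decomposing Binary Tensors into Frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Unit vectors in the plane form a tight frame exactly when the binary form that
vanishes on them satisfies two linear equations. This gives a short proof of the
theorem of Oeding, Robeva and Sturmfels on the ideal of frame decomposable binary
tensors. The proof works for frames of every size, as they had conjectured.
\end{abstract}

\section{Introduction}

A classical way to study a symmetric tensor $T \in {\rm Sym}_d(\CC^2)$ is to
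write it as a combination of few tensors of rank one:
\begin{equation}
\label{eq:waring}
T \,=\, \sum_{j=1}^r \lambda_j {\bf v}_j^{\otimes d},
\qquad \hbox{where} \,\,\, \lambda_j \in \CC
\,\,\, \hbox{and} \,\,\, {\bf v}_j = (x_j,y_j) \in \CC^2 .
\end{equation}
We use the coordinates $t_0,\ldots,t_d$ in which this reads
$t_k = \sum_j \lambda_j x_j^k y_j^{d-k}$.
Let $V$ be the $2 \times r$-matrix with columns ${\bf v}_1,\ldots,{\bf v}_r$.
It is a {\em finite unit norm tight frame}, or {\em funtf}, if
\begin{equation}
\label{eq:funtf}
V V^T \,=\, \frac{r}{2} \cdot {\rm Id}_2
\qquad \hbox{and} \qquad x_j^2 + y_j^2 = 1 \quad \hbox{for} \,\,\, j = 1,\ldots,r.
\end{equation}
The {\em fradeco variety} $\mathcal{T}_{r,2,d} \subset \PP^d$ is the Zariski
closure of the set of nonzero tensors (\ref{eq:waring}) for which $V$ is a funtf.
We allow complex solutions of (\ref{eq:funtf}). Our proof shows that real frames
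and real multipliers give the same closure.

Oeding, Robeva and Sturmfels introduced these varieties in \cite{ORS}.
For $3 \leq r \leq 9$ and $d \geq 2r-2$, they showed that the maximal minors of an
explicit matrix $\mathcal{M}_r$ are a Gr\"obner basis for the prime ideal of
$\mathcal{T}_{r,2,d}$ \cite[Theorem 3.1]{ORS}. They conjectured this for all $r$,
and they proposed a matrix for odd $r$ \cite[Conjecture 3.3]{ORS}.
Their proof is the only one we know of. For each $r$ separately, it checks the
factorization of a determinant, the reduction of S-pairs, and the irreducibility
of a hypersurface, which starts an induction on $d$. It also compares two
dimensions. One comes from the geometry of the variety of all funtfs \cite{CMS}
and of secant varieties, and the other from a theorem of Murai \cite{Murai}.

We prove the theorem and the conjecture together, without any of these steps.
Only the Nullstellensatz and basic facts on irreducible varieties and term orders
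are assumed. The idea is to replace a frame by the binary form of degree $r$ that
vanishes on it. The quadratic condition of tightness then becomes linear.

\begin{example} \rm
Let $r=3$ and $d=4$. The unit vectors at angles $\pi/3$, $2\pi/3$, $\pi$ form a
funtf. They are zeros of $y^3-3x^2y$, so every tensor (\ref{eq:waring}) built from
them satisfies $t_0-3t_2 = t_1-3t_3 = 0$. As the frame rotates, this cubic moves in
the linear span of $y^3-3x^2y$ and $3xy^2-x^3$. Its two coordinates in that basis
give a vector in the left kernel of
$$ \begin{pmatrix} t_0-3t_2 & t_1-3t_3 \\ 3t_1-t_3 & 3t_2-t_4 \end{pmatrix}. $$
This explains why the determinant vanishes. It is the equation of
$\mathcal{T}_{3,2,4} \subset \PP^4$.
\hfill $\diamondsuit$
\end{example}

In Section \ref{sec2} we find the corresponding linear space of forms for every $r$.
Section \ref{sec3} contains the main theorem. We obtain the zero set of the minors
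from Sylvester's apolarity argument, and the Gr\"obner basis property from one
Laplace expansion.

\section{Frames in the plane}
\label{sec2}

Fix $r \geq 3$ and let $i = \sqrt{-1}$. We identify a binary form
$f = \sum_{k=0}^r c_k x^k y^{r-k}$ with the row vector $(c_0,\ldots,c_r)$.
Let $\mathcal{L}_r \subset \CC^{r+1}$ be the space of forms that satisfy
\begin{equation}
\label{eq:L}
\sum_{k=0}^r (r-2k) \, i^k c_k \,\,=\,\, \sum_{k=0}^r (r-2k) (-i)^k c_k \,\,=\,\, 0 .
\end{equation}
The coefficients of $c_0$ and $c_1$ show that these two equations are independent,
so $\dim \mathcal{L}_r = r-1$. They are complex conjugate, so $\mathcal{L}_r$ is
defined over $\RR$.

It is well known that tightness in the plane amounts to the vanishing of a sum of
complex squares; see Goyal, Kova\v{c}evi\'c and Kelner \cite{GKK}, and also
\cite[Section 2]{ORS}. We restate that criterion in terms of the nonzero form
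$$ f_V \,\,=\,\, \prod_{j=1}^r (x_j y - y_j x), $$
whose zeros in $\PP^1$ are the unit vectors ${\bf v}_1,\ldots,{\bf v}_r$.

\begin{lemma}
\label{lem:linear}
Suppose $x_j^2+y_j^2 = 1$ for all $j$. Then $V$ is a funtf if and only if
$f_V \in \mathcal{L}_r$.
\end{lemma}

\begin{proof}
The matrix $VV^T$ has trace $r$. Hence $V$ is a funtf if and only if
$\sum_j (x_j^2-y_j^2) = \sum_j x_jy_j = 0$, that is,
$\sum_j (x_j \pm i y_j)^2 = 0$ for both signs.
Apply the derivation $y\partial_y - x\partial_x$ to
$f_V = \sum_k c_k x^ky^{r-k}$. The product rule gives
$$ \sum_{k=0}^r (r-2k) \, c_k x^k y^{r-k} \,\,=\,\,
f_V(x,y) \cdot \sum_{j=1}^r \frac{x_j y + y_j x}{x_j y - y_j x} . $$
Set $(x,y) = (\pm i,1)$. Since $(x_j+iy_j)(x_j-iy_j) = 1$, we have
$f_V(\pm i,1) \neq 0$ and
\[ \sum_{k=0}^r (r-2k) (\pm i)^k c_k \,\,=\,\,
f_V(\pm i,1) \cdot \sum_{j=1}^r (x_j \pm i y_j)^2 . \qedhere \]
\end{proof}

Let $\mathcal{U}_r$ be the set of real forms in $\mathcal{L}_r$ that have $r$
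simple zeros in the real projective line. Representing these zeros by unit vectors,
we see from Lemma \ref{lem:linear} that each form in $\mathcal{U}_r$ is a scalar
multiple of $f_V$ for some real funtf $V$.

\begin{lemma}
\label{lem:dense}
The set $\,\mathcal{U}_r$ is Zariski dense in $\mathcal{L}_r$.
\end{lemma}

\begin{proof}
The pairwise independent vectors ${\bf v}_j = (\cos (\pi j/r), \sin (\pi j/r))$
form a funtf, because $\sum_{j=1}^r e^{\pm 2 \pi i j/r} = 0$. So $\mathcal{U}_r$
is not empty. Simple real zeros persist under small real perturbations. Hence
$\mathcal{U}_r$ is a nonempty Euclidean open subset of the real vector space
$\mathcal{L}_r \cap \RR^{r+1}$, whose complexification is $\mathcal{L}_r$.
\end{proof}

We finally write down a basis. For $k = 0,1,\ldots,r-2$, put
\begin{equation}
\label{eq:basis}
g_k \,\,=\,\, \begin{cases}
(r-2k-4) \, x^k y^{r-k} \,+\, (r-2k) \, x^{k+2} y^{r-k-2} & \hbox{if} \,\,\, 2k \neq r-4, \\
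x^k y^{r-k} \,+\, x^{k+4} y^{r-k-4} & \hbox{if} \,\,\, 2k = r-4.
\end{cases}
\end{equation}
When $g_k$ is substituted into (\ref{eq:L}), its two terms cancel.
The lowest power of $x$ in $g_k$ is $x^k$, so these $r-1$ forms are linearly
independent. They are thus a basis of $\mathcal{L}_r$.

\section{Binary tensors}
\label{sec3}

Let $H = (t_{k+p})$ be the Hankel matrix with rows $k = 0,\ldots,r$ and columns
$p = 0,\ldots,d-r$. We order monomials lexicographically, with
$t_0 \succ t_1 \succ \cdots \succ t_d$. Here is the main result.

\begin{theorem}
\label{thm:main}
Let $r \geq 3$ and $d \geq 2r-2$. Let $A$ be any matrix whose rows are a basis of
$\mathcal{L}_r$, and set $\mathcal{M}_r = A \cdot H$. Then the following hold.
\begin{itemize}
\item[(a)] The variety $\mathcal{T}_{r,2,d}$ is irreducible, and its prime ideal
has the maximal minors of $\mathcal{M}_r$ as a Gr\"obner basis.
\item[(b)] $\mathcal{M}_r$ is an $(r-1) \times (d-r+1)$-matrix of linear forms in
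$t_0,\ldots,t_d$.
\item[(c)] Column $0$ involves precisely the unknowns $t_0,\ldots,t_r$, and column
$p$ arises from it by adding $p$ to all indices.
\end{itemize}
For the basis (\ref{eq:basis}), the entry of $\mathcal{M}_r$ in row $k$ and column $p$ is
\begin{equation}
\label{eq:entries}
\begin{cases}
(r-2k-4) \, t_{k+p} \,+\, (r-2k) \, t_{k+p+2} & \hbox{if} \,\,\, 2k \neq r-4, \\
t_{k+p} \,+\, t_{k+p+4} & \hbox{if} \,\,\, 2k = r-4.
\end{cases}
\end{equation}
\end{theorem}

All matrices listed or conjectured in \cite{ORS} are of the form $A \cdot H$,
as we shall see in Example~\ref{ex:list}. The proof rests on two lemmas.
The first one identifies the zero set of the minors.

\begin{lemma}
\label{lem:set}
The set $Z \subset \CC^{d+1}$ of common zeros of the maximal minors of
$\mathcal{M}_r$ is irreducible. It equals the affine cone over $\mathcal{T}_{r,2,d}$.
\end{lemma}

\begin{proof}
We begin with Sylvester's classical argument (cf.~\cite[Section 1.3]{IK}).
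For a nonzero form $f = (c_0,\ldots,c_r)$, let $K_f \subset \CC^{d+1}$ be the
solution space of $f \cdot H = 0$, that is, of
\begin{equation}
\label{eq:recurrence}
c_0 t_p + c_1 t_{p+1} + \cdots + c_r t_{p+r} \,=\, 0
\qquad \hbox{for} \,\,\, p = 0,\ldots,d-r.
\end{equation}
These $d-r+1$ equations are in echelon form, so $\dim K_f = r$.
At the tensor ${\bf v}^{\otimes d}$, where ${\bf v} = (x,y)$, the left side of
(\ref{eq:recurrence}) equals $x^p y^{d-r-p} f(x,y)$. Hence
${\bf v}^{\otimes d} \in K_f$ whenever $f({\bf v}) = 0$. If $f$ has $r$ distinct
zeros ${\bf v}_1,\ldots,{\bf v}_r$ in $\PP^1$, then the tensors
${\bf v}_j^{\otimes d}$ are linearly independent, by Vandermonde's determinant.
In that case they span $K_f$.

The matrix $A \cdot H$ has at least as many columns as rows. Its maximal minors
therefore vanish if and only if its left kernel is nonzero, that is, if and only if
$f \cdot H = 0$ for some nonzero $f \in \mathcal{L}_r$. So $Z$ is the image of
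$$ E \,\,=\,\, \bigl\{ \, (f,T) \,:\, f \in \mathcal{L}_r \backslash \{0\}, \,\,
T \in K_f \, \bigr\} $$
under the second projection. The system (\ref{eq:recurrence}) has constant rank,
so $E$ is a vector bundle over the irreducible variety
$\mathcal{L}_r \backslash \{0\}$. Hence $E$ is irreducible, and so is $Z$.

If $V$ is a funtf, then the tensor (\ref{eq:waring}) lies in $K_{f_V}$, and
$K_{f_V} \subset Z$ by Lemma \ref{lem:linear}. Conversely, the part of the bundle
$E$ over $\mathcal{U}_r$ is Zariski dense in $E$, by Lemma \ref{lem:dense} and local
triviality. Its image is thus dense in $Z$. By the first paragraph, that image
consists of tensors (\ref{eq:waring}) in which $V$ is a real funtf. This proves the
lemma. Since $\RR^r$ is Zariski dense in $\CC^r$, the closure is also unchanged if we
require the $\lambda_j$ to be real.
\end{proof}

The second lemma depends only on the leading terms of the entries.
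For the Hankel matrix itself, the result is known from work of Conca \cite{Conca}.
The leading monomials $\mu_P$ below are those found in \cite{ORS}, and the relations
(\ref{eq:laplace}) are the first syzygies in the complex of Eagon and Northcott
\cite{EN}. We argue directly and use no result from these articles.

\begin{lemma}
\label{lem:GB}
Let $M$ be a matrix of linear forms with rows $k = 0,\ldots,m$ and columns
$p = 0,\ldots,n$, where $m \leq n$. Suppose that each entry $M_{k,p}$ has leading
term $t_{k+p}$. Then the maximal minors of $M$ are a Gr\"obner basis for the ideal
$I$ they generate, and $I$ is radical.
\end{lemma}

\begin{proof}
If $k<l$ and $p<q$, then $t_{k+p} t_{l+q} \succ t_{l+p} t_{k+q}$. Removing
inversions one at a time gives the following {\em sorting rule}.
Fix column indices $p_0 < p_1 < \cdots < p_e$, and let $(k_0,\ldots,k_e)$ run over
the distinct rearrangements of a list of row indices, with repetitions allowed.
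Then the weakly increasing arrangement gives a strictly larger monomial
$t_{k_0+p_0} \cdots t_{k_e+p_e}$ than any other.

In particular, the minor $\Delta_P$ with columns $P = (p_0 < \cdots < p_m)$ has the
leading term
$$ \mu_P \,\,=\,\, t_{p_0} \, t_{1+p_1} \cdots t_{m+p_m} . $$
This monomial is squarefree. For a monomial $u$ divisible by $\mu_P$, put
$[u,P] = (u/\mu_P) \cdot \Delta_P$. The polynomials $[u,P]$ span $I$ over $\CC$, and
$[u,P]$ has leading term $u$. Let $I_{\prec u}$ be the span of all $[u',P']$ with
$u' \prec u$. We claim that
\begin{equation}
\label{eq:claim}
[u,P] - [u,Q] \,\in\, I_{\prec u}
\qquad \hbox{whenever $\mu_P$ and $\mu_Q$ both divide $u$.}
\end{equation}

Suppose first that $P$ and $Q$ differ in exactly one position $k$. Write their union
as $s_0 < \cdots < s_{m+1}$, and let $S_l$ be this sequence with $s_l$ deleted.
Then $\{P,Q\} = \{S_k,S_{k+1}\}$. Take the columns $s_0,\ldots,s_{m+1}$ of $M$ and
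put a second copy of row $k$ on top. This square matrix has determinant zero.
Expansion along the top row gives
\begin{equation}
\label{eq:laplace}
\sum_{l=0}^{m+1} (-1)^l \, M_{k,s_l} \, \Delta_{S_l} \,\,=\,\, 0 .
\end{equation}
The leading monomial of the $l$-th summand matches the columns $s_0,\ldots,s_{m+1}$
with the rows $(0,\ldots,l-1,k,l,\ldots,m)$. This list is weakly increasing just for
$l=k$ and $l=k+1$. These two summands have the same leading monomial
$\nu = {\rm lcm}(\mu_P,\mu_Q)$. By the sorting rule, all other summands have smaller
leading monomials. Now multiply (\ref{eq:laplace}) by $u/\nu$, and expand each
linear form $M_{k,s_l}$ into its terms. The leading terms of $M_{k,s_k}$ and
$M_{k,s_{k+1}}$ contribute $\pm ([u,P]-[u,Q])$. Every other contribution is a scalar
multiple of some $[u',S_l]$ with $u' \prec u$. This proves (\ref{eq:claim}) in the
present case.

In general, we use induction on the number of positions where $P$ and $Q$ differ.
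Let $k$ be the first such position, say with $p_k < q_k$. The sequence
$R = (p_0,\ldots,p_k,q_{k+1},\ldots,q_m)$ is increasing. The monomial $\mu_R$ is
squarefree, and each of its variables occurs in $\mu_P$ or $\mu_Q$, so $\mu_R$
divides $u$. Moreover, $R$ differs from $Q$ in position $k$ only, and it differs
from $P$ in fewer positions than $Q$ does. Hence $[u,P]-[u,R]$ and $[u,R]-[u,Q]$
both lie in $I_{\prec u}$. This proves (\ref{eq:claim}).

For each monomial $u$ that is divisible by some $\mu_P$, select one of the
polynomials $[u,P]$. By (\ref{eq:claim}) and induction along the well-ordering
$\prec$, the selected polynomials span $I$. Their leading monomials are distinct.
Hence the leading monomial of any nonzero element of $I$ is one of them, and so it
is divisible by some $\mu_P$. This is the Gr\"obner basis property.

Finally, suppose $h \notin I$ but $h^N \in I$. After division by the minors, we may
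assume that no $\mu_P$ divides the leading monomial $w$ of $h$. However, some
$\mu_P$ divides $w^N$. This is impossible, since $\mu_P$ is squarefree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A change of basis in $\mathcal{L}_r$ multiplies all maximal minors by the same
nonzero constant, and it preserves the set of unknowns in each column. So we may use
the basis (\ref{eq:basis}), for which $A \cdot H$ has the entries (\ref{eq:entries}).
After rescaling the rows, the entry in position $(k,p)$ has leading term $t_{k+p}$.
By Lemma \ref{lem:GB}, the maximal minors are a Gr\"obner basis of a radical ideal.
By Lemma \ref{lem:set} and the Nullstellensatz, this ideal is prime and equals the
ideal of $\mathcal{T}_{r,2,d}$. This proves (a).

Parts (b) and (c) are read off from (\ref{eq:entries}). In column $0$, the unknowns
$t_0,\ldots,t_{r-2}$ occur as leading terms, while $t_{r-1}$ and $t_r$ occur in the
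last two rows with coefficients $6-r$ and $4-r$. If $r$ is $6$ or $4$, then the
missing unknown occurs in the row with $2k = r-4$.
\end{proof}

\begin{remark} \rm
Once the space $\mathcal{L}_r$ is known, general theory offers another route.
The matrix $\mathcal{M}_r$ represents a multiplication of binary forms, so it is
$1$-generic in the sense of Eisenbud \cite{Eis}, who proved that the maximal minors
of such a matrix generate a prime ideal of the expected codimension. The bundle $E$
is a standard tool in that subject; see e.g.~\cite[Section 3]{CK}. The Gr\"obner
basis property could then be deduced from \cite{Conca}, by comparing Hilbert series
through the Eagon--Northcott resolution. Lemma \ref{lem:GB} makes these results
unnecessary here.
\end{remark}

It remains to match our formula with the matrices of Oeding, Robeva and Sturmfels.

\begin{example} \label{ex:list} \rm
After dividing each row by a nonzero constant, column $0$ of (\ref{eq:entries}) is
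$$ \begin{array}{c|l}
r & \hbox{entries, from top to bottom} \\ \hline
3 & t_0{-}3t_2,\,\, 3t_1{-}t_3 \\
4 & t_0{+}t_4,\,\, t_1{-}t_3,\,\, t_2 \\
5 & t_0{+}5t_2,\,\, t_1{-}3t_3,\,\, 3t_2{-}t_4,\,\, 5t_3{+}t_5 \\
6 & t_0{+}3t_2,\,\, t_1{+}t_5,\,\, t_2{-}t_4,\,\, t_3,\,\, 3t_4{+}t_6 \\
7 & 3t_0{+}7t_2,\,\, t_1{+}5t_3,\,\, t_2{-}3t_4,\,\, 3t_3{-}t_5,\,\, 5t_4{+}t_6,\,\,
    7t_5{+}3t_7 \\
8 & t_0{+}2t_2,\,\, t_1{+}3t_3,\,\, t_2{+}t_6,\,\, t_3{-}t_5,\,\, t_4,\,\,
    3t_5{+}t_7,\,\, 2t_6{+}t_8 \\
9 & 5t_0{+}9t_2,\,\, 3t_1{+}7t_3,\,\, t_2{+}5t_4,\,\, t_3{-}3t_5,\,\, 3t_4{-}t_6,\,\,
    5t_5{+}t_7,\,\, 7t_6{+}3t_8,\,\, 9t_7{+}5t_9
\end{array} $$
These give the seven matrices in \cite[Theorem 3.1]{ORS}, with two rows exchanged
when $r=8$. Scaling and permuting rows only changes the basis of $\mathcal{L}_r$, so
Theorem \ref{thm:main} applies to all of them. We have corrected two misprints in the
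arXiv version of that statement. Its part (c) counts $r$ unknowns per column, whereas
every matrix displayed there has $r+1$. Also, the entry $t_{d-3}+t_{d-1}$ in its last
column of $\mathcal{M}_4$ should be $t_{d-3}-t_{d-1}$, the shift of $t_1-t_3$.

If $r$ is odd, then the second case in (\ref{eq:entries}) does not occur.
After negating the last $(r-1)/2$ rows, the coefficients of $t_{k+p}$ are
$r-4,r-6,\ldots,-1,3,5,\ldots,r$, and those of $t_{k+p+2}$ are
$r,r-2,\ldots,3,-1,1,\ldots,r-4$. This is the matrix proposed in
\cite[Conjecture 3.3]{ORS}. For even $r$, no general formula was given there.
The first new even case is $r=10$, where column $0$ is
$$ (3t_0{+}5t_2,\, t_1{+}2t_3,\, t_2{+}3t_4,\, t_3{+}t_7,\, t_4{-}t_6,\, t_5,\,
3t_6{+}t_8,\, 2t_7{+}t_9,\, 5t_8{+}3t_{10})^T. $$
This column and its next eight shifts form a $9 \times 9$-matrix. Its determinant is
the irreducible equation of the hypersurface $\mathcal{T}_{10,2,18} \subset \PP^{18}$.
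\hfill $\diamondsuit$
\end{example}

\end{document}
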